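\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm,amscd}
\numberwithin{equation}{section}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\def\cO{\mathcal{O}}
\def\MM{\mathrm{M}}
\def\ZZ{\mathbb{Z}}
\def\FF{\mathbb{F}}
\def\pp{\mathbb{P}}
\def\pic{\mathrm{Pic}}
\def\kum{\mathrm{Kum}}
\def\sym{\mathrm{Sym}}
\def\ra{\rightarrow}
\def\lra{\longrightarrow}
\def\lms{\longmapsto}

\title{A short derivation of the equations of the Verschiebung
for genus $2$ curves in characteristic $2$ and $3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Let $k$ be an algebraically closed field of characteristic $p>0$, let $X/k$
be a smooth projective curve of genus $2$, and let $F: X \ra X_1$ be its
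relative Frobenius. We write $\MM_X$ for the moduli space of semi-stable
bundles of rank $2$ and trivial determinant on $X$. Sending a bundle to its
theta divisor in $\pic^1(X)$ gives an isomorphism
$D: \MM_X \ra |2\Theta| \cong \pp^3$ (\cite{nr}; see \cite{lp1} section 5 for
$p=2$). It turns the Verschiebung $V: E \mapsto F^*E$ into a rational map
$\tilde{V}$ between projective spaces:
$$
\begin{CD}
\MM_{X_1} @>V>> \MM_X \\
@VDVV  @VVDV \\
|2\Theta_1| @>\tilde{V}>> |2\Theta|.
\end{CD}
$$
Laszlo and Pauly computed $\tilde{V}$ for ordinary curves in characteristic
$2$ in \cite{lp1}. The two main theorems of \cite{lp2} do so when
\begin{itemize}
\item[(1)] $p=2$ and the Hasse-Witt invariant of $X$ is $1$
(\cite{lp2} Theorem 5.1),
\item[(2)] $p=3$ and $X$ is arbitrary (\cite{lp2} Theorem 6.1).
\end{itemize}
We give short proofs of both. They use no result of \cite{lp2}, and they rest
on the restriction of $V$ to the bundles $\xi \oplus \xi^{-1}$, where it is
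induced by the Verschiebung $V_J$ of the Jacobian.

\bigskip

In case (1) the proof in \cite{lp2} starts from the equations of \cite{lp1},
expresses their coefficients in terms of a plane model of the curve, and
computes their limit along a degeneration, which is controlled by
$2$-divisible groups and Serre-Tate theory. Ducrohet \cite{du1} treats
supersingular curves by a degeneration as well. One can also extract
$\tilde{V}$ from the duplication formulae on the Kummer surface, which
Duquesne \cite{duq} and M\"uller \cite{mue} found by computer algebra.

We work on $X$ itself. A dimension count shows that $\tilde{V}$ is given by
the $4$-dimensional space of all quadrics invariant under the group scheme
$G=\ker V_J$ (Proposition \ref{invariants}). Here
$G = \ZZ/2\ZZ \times \alpha_2$, and it only remains to write down four
invariants (Theorem \ref{char2}). Descent along $V_J$ and the resulting action
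of $G$ on theta functions already appear, for reduced $G$, in \cite{lp1}
section 2. What we add is that invariance alone determines the quadrics,
whether $G$ is reduced or not.

\bigskip

In case (2) the assertion is that $\tilde{V}$ is the polar map of a copy of
the Kummer surface of $X$ (Theorem \ref{char3}). Like \cite{lp2}, we begin
with van Geemen's observation \cite{vg} that Heisenberg-equivariant cubics are
the partials of an invariant quartic. In \cite{lp2} this quartic is identified
by means of subbundles of Frobenius direct images, the bundle of locally exact
differentials and a $16_6$-configuration. We borrow instead Ducrohet's idea
\cite{du2,du3} of restricting to the lines fixed by $2$-torsion points. He
computes these restrictions, for general $X$, from the multiplication formulae
of Prym elliptic curves. We only need that $3\xi=-\xi$ when $4\xi = 0$, and
this works for every curve.

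\section{Preliminaries on Kummer surfaces}

\subsection{The Kummer map}

Let $J$ be the Jacobian of $X$, written additively, and consider
$$ \varphi: J \lra |2\Theta|, \qquad
\xi \lms D(\xi \oplus \xi^{-1}) = T_\xi^*\Theta + T_{-\xi}^*\Theta. $$
The following facts are standard in every characteristic (see e.g.\
\cite{mue} section 3 for an explicit model which includes $p=2$). The line
bundle $L = \varphi^*\cO(1)$ is the square of a line bundle $M_0$ defining the
principal polarization. The linear forms on $|2\Theta|$ are identified by
$\varphi^*$ with $H^0(J,L)$. The fibres of $\varphi$ are the sets
$\{\xi,-\xi\}$, and its image is an irreducible quartic surface $\kum_X$.

An index $1$ marks the corresponding objects for $X_1$. Pull-back of line
bundles by $F$ is an isogeny $V_J : J_1 \ra J$ of degree $p^2$. It is dual to
the relative Frobenius $F_J: J \ra J_1$, and $V_J \circ F_J = [p]$.

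\subsection{The degree of the equations}

We choose coordinates $y_0,\dots,y_3$ on $|2\Theta|$ and write
$\tilde{V} = (v_0:\dots:v_3)$, where the $v_i$ are forms without common
factor.

\begin{lem} \label{degree}
The $v_i$ have degree $p$ and no common zero on $\kum_{X_1}$. There is an
isomorphism $V_J^*L \cong L_1^p$ which takes $V_J^* y_i$ to
$\varphi_1^* v_i$ for all $i$.
\end{lem}

\begin{proof}
An extension of two line bundles of degree $0$ pulls back to such an
extension, which is semi-stable. So $\tilde{V}$ is defined along
$\kum_{X_1}$, which means that the $v_i$ have no common zero there, and
\begin{equation} \label{compat}
\tilde{V} \circ \varphi_1 = \varphi \circ V_J.
\end{equation}
If $d$ is the degree of the $v_i$, this equality gives an isomorphism
$V_J^*L \cong L_1^d$ taking $V_J^*y_i$ to $\varphi_1^*v_i$. Comparing
self-intersection numbers, we get $8p^2 = 8d^2$.
\end{proof}

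\subsection{Theta coordinates in odd characteristic} \label{theta}

This subsection is needed only in section 4. Assume $p \neq 2$. We identify
the indices $0,1,2,3$ with the elements $00,01,10,11$ of $\FF_2^2$. Let
$H \subset \mathrm{GL}_4(k)$ be the group generated by the permutations
$x_g \mapsto x_{g+a}$ and the sign changes $x_g \mapsto (-1)^{a \cdot g}x_g$,
for $0 \neq a \in \FF_2^2$.

We recall some classical facts (see \cite{mum1}, \cite{gd}, and \cite{du2}
section 2). The surface $\kum_X$ is isomorphic to $J/\pm 1$, and its singular
points are the images of $J[2]$. There are coordinates $x_0,\dots,x_3$ on
$|2\Theta|$ with the following properties.
\begin{itemize}
\item[(a)] The action of $J[2]$ on $\MM_X$ by tensor product is given by an
isomorphism $J[2] \cong H/\pm 1$.
\item[(b)] The equation $K$ of $\kum_X$ is $H$-invariant, i.e., of the form
\begin{equation} \label{quartic}
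\begin{split}
a_0 \sum_g x_g^4 &+ a_1(x_0^2x_1^2 + x_2^2x_3^2)
+ a_2(x_0^2x_2^2 + x_1^2x_3^2) \\
&+ a_3(x_0^2x_3^2 + x_1^2x_2^2) + a_4\, x_0x_1x_2x_3.
\end{split}
\end{equation}
\item[(c)] Riemann's formula
$\theta(\xi+\eta)\theta(\xi-\eta) = \sum_g x_g(\xi)x_g(\eta)$ holds on
$J \times J$, where $\theta$ is the equation of a suitable symmetric theta
divisor $C \subset J$.
\end{itemize}

We write $\partial_g = \partial/\partial x_g$ and
$\nabla K = (\partial_0K,\dots,\partial_3K)$. The next lemma is the classical
self-duality of Kummer's quartic (see e.g.\ \cite{cat}).

\begin{lem} \label{selfdual}
For general $x \in \kum_X$ the point $y = \nabla K(x)$ lies on $\kum_X$, and
$\nabla K(y)$ is proportional to $x$.
\end{lem}

\begin{proof}
Let $x = \varphi(\xi)$ with $\xi$ outside $J[2]$ and $C + J[2]$. Any two
translates of $C$ meet, so there is an $\eta$ with $\xi+\eta \in C$ and
$\xi - \eta \in C$. Then $\eta \notin J[2]$. By (c) the section
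$\sum x_g \boxtimes x_g$ vanishes to order at least $2$ at $(\xi,\eta)$, and
$\varphi: J \ra \kum_X$ is \'etale at $\xi$ and at $\eta$. Hence the plane
with coefficients $\varphi(\eta)$ is tangent to $\kum_X$ at $\varphi(\xi)$,
and vice versa.
\end{proof}

\section{Equations of $\tilde{V}$ in characteristic $2$}

In this section $p=2$. We put $W = H^0(J_1,L_1)$, so that $W$ and $\sym^2 W$
are the spaces of linear and of quadratic forms on $|2\Theta_1|$.

\subsection{Invariant quadrics}

The group scheme $G = \ker V_J$ has order $4$. Its Cartier dual $\ker F_J$ has
only one $k$-point, so $G$ has no nontrivial character. We will use descent
along $V_J$ (\cite{mum2} section 12): for any line bundle $N$ on $J$, the
bundle $V_J^*N$ is $G$-linearized and $H^0(J_1,V_J^*N)^G = H^0(J,N)$.

\begin{prop} \label{invariants}
There is a linear action of $G$ on $W$ such that $\dim W^G = 1$ and such that
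$v_0,\dots,v_3$ is a basis of $(\sym^2 W)^G$.
\end{prop}

\begin{proof}
By Lemma \ref{degree} the square of $L_1 \otimes V_J^*M_0^{-1}$ is trivial, so
this bundle lies in $\pic^0(J_1)$. Since $V_J^*: \pic^0(J) \ra \pic^0(J_1)$ is
surjective, we have $L_1 \cong V_J^*M$ for some $M$ algebraically equivalent
to $M_0$. This makes $G$ act on $W$, and $W^G = H^0(J,M)$ has dimension $1$.

The bundle $L_1^2$ now has two $G$-linearizations, one as $V_J^*M^2$ and one
as $V_J^*L$. They differ by a character of $G$, hence they agree. By Lemma
\ref{degree} the sections $\varphi_1^*v_i = V_J^*y_i$ therefore form a basis
of $H^0(J_1,L_1^2)^G$. Finally, the multiplication map
$$ \varphi_1^* : \sym^2 W \lra H^0(J_1,L_1^2) $$
is $G$-equivariant, and it is injective because the quartic $\kum_{X_1}$ lies
on no quadric. So the $v_i$ are invariant and form a basis of
$(\sym^2 W)^G$.
\end{proof}

\subsection{Curves with Hasse-Witt invariant $1$}

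\begin{thm}[\cite{lp2} Theorem 5.1] \label{char2}
Suppose that $p=2$ and that $X$ has Hasse-Witt invariant $1$. In suitable
coordinates $\{z_{ij}\}$ on $|2\Theta_1|$ and $\{y_{ij}\}$ on $|2\Theta|$, the
map $\tilde{V}$ is given by $y_{ij} = Q_{ij}(z)$, where
$$
\begin{array}{ll}
Q_{00} = z_{00}^2 + z_{01}^2, \qquad &
Q_{10} = z_{00}^2 + z_{01}^2 + z_{10}^2 + z_{11}^2, \\
Q_{01} = z_{00}z_{11} + z_{10}z_{01}, \qquad &
Q_{11} = z_{00}z_{01}.
\end{array}
$$
\end{thm}

In \cite{lp2} the equations read $y_{ij} = \lambda_{ij}Q_{ij}(z)$ with
unspecified nonzero constants $\lambda_{ij}$. The two statements differ by a
rescaling of the $y_{ij}$.

\begin{proof}
By hypothesis $G(k) \cong J[2](k)$ has order $2$. The identity component of
$G$ thus has order $2$, and it is not $\mu_2$, since $G$ has no nontrivial
character. Hence $G \cong \ZZ/2\ZZ \times \alpha_2$. Its action on $W$
consists of two commuting operators $\sigma$ and $\partial$ with
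$\sigma^2 = 1$ and $\partial^2 = 0$. On polynomials $\sigma$ acts as an
automorphism and $\partial$ as a derivation, and the invariants are the
elements fixed by $\sigma$ and killed by $\partial$.

The kernel of an operator of square zero has at least half the dimension of
the space. Applied to $\partial$, this gives $\dim \ker \partial \geq 2$.
Applied to the restriction of $\sigma+1$ to $\ker \partial$, whose kernel is
the line $W^G$, it gives $\dim \ker\partial \leq 2$. So
$\ker \partial = \mathrm{im}\, \partial$ has dimension $2$.

Choose $z_{00} \in \ker \partial$ outside $W^G$, choose $z_{10}$ with
$\partial z_{10} = z_{00}$, and put $z_{i1} = \sigma z_{i0}$. Then
$$ \sigma: z_{i0} \longleftrightarrow z_{i1}, \qquad
\partial : z_{1j} \lms z_{0j} \lms 0. $$
As $1$ is the only eigenvalue of $\sigma$, the vectors $z_{00},z_{01}$ form a
basis of $\ker \partial$. Hence the four $z_{ij}$ form a basis of $W$.

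The four quadrics $Q_{ij}$ are linearly independent and fixed by $\sigma$. The
derivation $\partial$ kills all squares as well as $z_{00}z_{01}$, and
$\partial Q_{01} = 2z_{00}z_{01} = 0$. By Proposition \ref{invariants} the
$Q_{ij}$ and the $v_i$ are therefore two bases of the same space, and a linear
change of coordinates on $|2\Theta|$ takes one to the other.
\end{proof}

\begin{rem}
Proposition \ref{invariants} makes no assumption on the Hasse-Witt invariant.
Since the algebra dual to $\cO(G)$ is local of dimension $4$, the equality
$\dim W^G=1$ and Nakayama's lemma applied to $W^*$ show that $W$ is always the
regular representation. For ordinary $X$ we have $G = (\ZZ/2\ZZ)^2$, and the
invariant quadrics are spanned by the four orbit sums of monomials. These are
the quadrics of \cite{lp1} Proposition 3.1.
\end{rem}

\section{The polar map in characteristic $3$}

In this section $p=3$. We use the coordinates $x_g$ of section \ref{theta} on
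$|2\Theta|$, and on $|2\Theta_1|$ the coordinates deduced from them by base
change along the Frobenius of $k$, which we also call $x_g$. Let
$\alpha: |2\Theta| \ra |2\Theta_1|$ be the linear isomorphism given by the
identity matrix. Then $\alpha(\kum_X)$ has equation $K$.

\begin{thm}[\cite{lp2} Theorem 6.1] \label{char3}
For every smooth curve $X$ of genus $2$ in characteristic $3$ the following
hold.
\begin{enumerate}
\item The map $\tilde{V}$ is the polar map $x \mapsto \nabla K(x)$ of the
surface $\alpha(\kum_X)$.
\item As divisors in $|2\Theta_1|$, we have
$\tilde{V}^{-1}(\kum_X) = \kum_{X_1} + 2\alpha(\kum_X)$. In particular the
underlying set is $\kum_{X_1} \cup \alpha(\kum_X)$.
\end{enumerate}
\end{thm}

For a vector $x$ we put $x^{(3)} = (x_0^3,\dots,x_3^3)$. By our choice of
coordinates $\varphi_1(F_J\xi) = \varphi(\xi)^{(3)}$, so \eqref{compat} gives
$\tilde{V}(\varphi(\xi)^{(3)}) = \varphi(3\xi)$. We need one lemma.

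\begin{lem} \label{fixed}
Let $x \in \kum_X$ be a point fixed by some $h \in H$, $h \neq \pm 1$. Then
$\tilde{V}(x^{(3)}) = x$, and the stabilizer of $x$ in $H$ is
$\{\pm 1, \pm h\}$.
\end{lem}

\begin{proof}
Let $x = \varphi(\xi)$, and let $\tau \neq 0$ be the point of $J[2]$
corresponding to $h$. From $\varphi(\xi+\tau) = \varphi(\xi)$ we get
$\xi + \tau = -\xi$. So $\tau = 2\xi$ is determined by $x$, and
$3\xi = -\xi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{char3}]
We first show that $v = (v_0,\dots,v_3)$ is a gradient. For $\tau \in J[2]$ we
have $F^*(E \otimes F_J\tau) = F^*E \otimes \tau$. The points $\tau$ and
$F_J\tau$ act by the same matrix, because $H$ is defined over $\FF_3$. Hence
$v(hx) = \chi(h)\, h\, v(x)$ for some character $\chi$ of $H$. The vectors
fixed by one of our generators $h$ of $H$ form a projective line, which meets
$\kum_X$, say at $x$. Then $h$ fixes the vector $x^{(3)}$ and, by Lemma
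\ref{fixed}, the nonzero vector $v(x^{(3)})$. So $\chi$ is trivial.

It follows that the cubic $v_0$ is invariant under the sign changes. It is
thus a linear combination of $x_0^3$, $x_0x_1^2$, $x_0x_2^2$, $x_0x_3^2$ and
$x_1x_2x_3$, so that $v_0 = \partial_0 Q$ for a quartic $Q$ of the form
\eqref{quartic}. Applying the permutations, we obtain $v = \nabla Q$.

\bigskip

Next we compare $Q$ and $K$ on the four lines
\begin{equation} \label{lines}
(s:t:0:0), \qquad (s:0:t:0), \qquad (s:0:0:t), \qquad (s:s:t:t).
\end{equation}
Each is fixed pointwise by a generator of $H$, and other elements of $H$ act
on it by sending $(s,t)$ to $(s,-t)$, to $(t,s)$ and to $(-t,s)$. The fixed
points of these three maps are the zeros of $st(s^4-t^4)$. By the second
assertion of Lemma \ref{fixed} none of them is on $\kum_X$. In particular
$K(1,0,0,0) \neq 0$.

The restriction of $Q$ to any of the lines \eqref{lines} has the form
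$q = A(s^4+t^4) + Bs^2t^2$. Let $x$ be a point of $\kum_X$ on this line, with
parameters $(s,t)$. By Lemma \ref{fixed} the vector $\nabla Q(x^{(3)})$ is
proportional to $x$, so by the chain rule $\nabla q(s^3,t^3)$ is proportional
to $(s,t)$. Since $4 = -2 = 1$ in $k$, this says that
\begin{align*}
0 &= t\,(As^9 - Bs^3t^6) - s\,(At^9 - Bs^6t^3) \\
  &= st\,(s^4-t^4)\, q(s,t).
\end{align*}
Hence $Q(x) = 0$.

Now choose $\lambda \in k$ such that $Q - \lambda K$, written as in
\eqref{quartic}, has $a_0 = 0$. On each of the four lines this quartic
vanishes at a point with $st \neq 0$. The first three lines give
$a_1=a_2=a_3=0$, and the fourth then gives $a_4=0$. So $Q = \lambda K$, with
$\lambda \neq 0$ because $v \neq 0$. This proves part 1.

\bigskip

For part 2 we factor the form $P = K(\nabla K)$ of degree $12$. It is nonzero,
since $\nabla K$ fixes the point $(1:0:0:0)$, which is not on $\kum_X$. Let
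$x$ be a general zero of $K$. By Lemma \ref{selfdual} we have $P(x) = 0$ and
$\nabla K(\nabla K(x)) = cx$ for some $c \in k$. Euler's identity for the
cubic $\partial_jK$ gives
$$ \partial_j P(x) = c \sum_i x_i\, \partial_i\partial_j K(x)
= 3c\, \partial_j K(x) = 0 \qquad (j = 0,\dots,3). $$
So $K^2$ divides $P$. By \eqref{compat} the equation $K_1$ of $\kum_{X_1}$
also divides $P$. The irreducible quartics $K$ and $K_1$ are not proportional,
because the $v_i$ all vanish at the singular points of $K=0$, whereas they
have no common zero on $K_1=0$ (Lemma \ref{degree}). Comparing degrees, we
conclude that $P$ is a constant multiple of $K_1K^2$.
\end{proof}

\end{document}
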